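\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}{Observation}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}

\title{Optimal Beacon-based Routing and Coverage are\\
$\exists\mathbb{R}$-complete in Orthogonal Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{beacon} is a point of a polygon that pulls a robot greedily towards
itself, the robot sliding along any wall in its way. A \emph{covering set} of
beacons can attract a robot from any starting point, and a \emph{routing set}
can relay a robot from any point to any other. For simple orthogonal polygons,
the worst-case sizes of both kinds of set are known. We determine how hard it
is to find a smallest set for a given polygon. Both problems are complete for
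the existential theory of the reals, and so are equivalent to deciding whether
a system of polynomial equations has a real solution. This holds even for
orthogonal polygons without holes, and the hardness does not depend on how ties
at reflex vertices are broken. We also give orthogonal polygons in which every
optimal rational placement takes a superpolynomial number of bits to write down.
\end{abstract}

\section{Background}

In greedy geographical routing, a packet is always handed to the neighbor
nearest its destination \cite{KK}. Biro, Gao, Iwerks, Kostitsyna, and Mitchell
introduced \emph{beacon attraction} as a continuous version of this rule
\cite{Biro,BGIKM,BIKM}. The network becomes a polygon, the destination becomes a
beacon, and the packet becomes a robot that may get stuck before it arrives.
The model has two basic design problems. In \emph{coverage}, we want few beacons
such that each point is attracted by one of them. In \emph{routing}, we want few
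beacons that can act as intermediate stops between every source and every
destination.

For simple orthogonal polygons with $n$ vertices, the worst case of each problem
is understood. Bae, Shin, and Vigneron \cite{BSV} proved a tight bound of
$\lfloor n/6\rfloor$ for coverage, and Shermer \cite{Shermer} proved a tight
bound of $\lfloor (n-4)/3\rfloor$ for routing. There are also bounds for general
polygons \cite{BGIKM} and for polyhedra \cite{CM}.

A particular polygon may need far fewer beacons, and less is known about finding
the optimum. Biro \cite{Biro} showed that both problems are NP-hard in simple
polygons with arbitrary edge directions. To our knowledge, it has remained open
whether they are in NP, and not even NP-hardness has been shown for orthogonal
polygons. One might expect the orthogonal case to be easier. Attraction is not
hindered by a staircase, and the positions from which a single beacon covers the
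polygon are just the points of the polygon in one axis-aligned rectangle
\cite{BSV}.

In this paper, we show that routing and coverage are both \ER-complete, already
in simple orthogonal polygons (Theorem~\ref{thm:main}). In particular they are
NP-hard there, and they are not in NP unless $\mathrm{NP}=\ER$. We also show,
with no complexity assumption, that optimal beacons cannot always be found among
rational points of polynomial bit length (Corollary~\ref{cor:bits}).

The closest earlier results concern ordinary visibility. Abrahamsen, Adamaszek,
and Miltzow \cite{AAM} proved that the art gallery problem is \ER-complete, and
Stade \cite{Stade} extended the hardness to guarding the boundary. From this work
we borrow the idea that two guards who must jointly watch a segment are subject
to an inequality, and the idea of building squares from reciprocals. That one
convex and one concave inequality should be enough is a principle of Miltzow and
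Schmiermann \cite{MS}. Visibility gadgets cannot be used as they stand, since a
robot slides around the corners that block sight. Our replacement is an
orthogonal pocket, with a constant number of edges, that acts as a pinhole for
attraction.

Section~\ref{sec:prelim} fixes the model and the algebraic problem that we reduce
from. Section~\ref{sec:network} expresses that problem by conditions on points in
a rectangle, and Section~\ref{sec:pockets} builds pockets that enforce the
conditions. Section~\ref{sec:upper} proves membership in \ER, and
Section~\ref{sec:lower} proves hardness. Section~\ref{sec:end} lists some open
questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Attraction}

Let $P$ be a closed polygon with rational vertices. A robot at $p$, under a
beacon at $q$, heads straight for $q$ whenever $P$ allows this. Otherwise it
slides along the boundary in a direction that brings it closer to $q$, and it
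stops if there is no such direction. If it arrives, then $q$ \emph{attracts}
$p$. Points that see each other attract each other.

In an orthogonal polygon, the two edges at a reflex vertex $v$ span an open
quadrant, which near $v$ lies outside $P$. If the robot is at $v$ and the beacon
is in this quadrant, then both edges lead closer. We call this a \emph{tie}. One
may break ties to a fixed side \cite{Biro}, treat a tie as a failure
\cite{Shermer}, or let the robot choose. To handle these three conventions
together, we say that $q$ \emph{surely} attracts $p$ if the robot arrives without
meeting a tie. We say that $q$ \emph{possibly} attracts $p$ if the robot arrives
for some choice at each tie.

No move of the robot increases its horizontal or its vertical distance from the
beacon. This gives the following known fact \cite{Shermer}.

\begin{obs}\label{obs:mono}
In an orthogonal polygon, every attraction path is $x$-monotone and
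$y$-monotone, however ties are broken.
\end{obs}

A set $B\subset P$ is a \emph{covering set} if every point of $P$ is attracted by
a point of $B$. It is a \emph{routing set} if for all $p,q\in P$ there is a
sequence $p,b_1,\ldots,b_j,q$, with $j\ge0$ and all $b_i\in B$, in which each
point attracts the one before it. We call either kind of set a \emph{solution}.
It is a \emph{sure} or a \emph{possible} solution according to the kind of
attraction used. Our decision problems ask whether $P$ has a solution of at most
a given size.

\subsection{The class \ER}

The class \ER\ consists of the problems that reduce in polynomial time to
deciding whether a system of polynomial equations and inequalities with integer
coefficients has a real solution. It lies between NP and PSPACE; see
\cite{Compendium}. We use four published facts.

\begin{description}
\item[F1.] It is \ER-hard to decide whether given integer polynomials of degree
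at most two have a common root in the closed unit ball \cite{Schaefer}.
\item[F2.] A bounded set, defined by integer polynomial equations of constant
degree and total length $L$, lies within distance $2^{2^{L^{O(1)}}}$ of the
origin \cite{BR}.
\item[F3.] A problem is in \ER\ if its yes-instances have real certificates that
a real RAM can verify in polynomial time \cite{EHM}.
\item[F4.] Given polynomials of constant degree in a constant number of
variables, one can list all of their realizable sign vectors with polynomially
many arithmetic operations and comparisons \cite{BPR}.
\end{description}

\subsection{Small quantities}\label{sec:small}

We will choose several sufficiently small positive rationals, in a constant
number of rounds. Each choice must meet polynomially many requirements. Except in
Lemma~\ref{lem:network}, where we give the bound, each requirement is an
algebraic condition of constant size on a constant number of rationals already
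fixed, and it holds for all small enough values. By the usual bounds on roots of
polynomials, a suitable value has polynomially many bits and can be computed in
polynomial time.

\subsection{Preparation}

Let $F_+(\tau)=\tau/(1+\tau)$ and $F_-(\tau)=\tau/(1-\tau)$. Both functions are
increasing on $(-1,1)$, and $F_-(\tau)=-F_+(-\tau)$. An \emph{expression} is built
from signed variables $\pm u_i$ by addition, multiplication by positive
rationals, and application of $F_+$ or $F_-$. Every one of these operations is
increasing near zero.

\begin{lemma}\label{lem:algebra}
Given expressions $E_0,E_1,\ldots$ in variables $u_0,u_1,\ldots$, with
$E_0=u_0$, it is \ER-hard to distinguish between the following cases.
\begin{description}
\item[Yes.] For every $0<\varepsilon<1/10$, there is a $u$ with
$u_0=\varepsilon$, all $|u_i|\le\varepsilon$, and all $E_j(u)>0$.
\item[No.] There is no $u$ with $u_0>0$, all $|u_i|<1/10$, and all
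$E_j(u)\ge0$.
\end{description}
\end{lemma}

\begin{proof}
Let the polynomials $f_j(v)$ be an instance of F1. If they have no common root
in the unit ball, then the equations $|v|^2+y^2=1$ and $y'\sum_j f_j(v)^2=1$
define a bounded set. So F2 gives a polynomially bounded $M$, computable from the
length of the instance, such that in this case $\max_j|f_j|>2^{-2^M}$ throughout
the ball. Consider the quadratic system
\begin{equation}\label{eq:system}
|v|^2<1,\qquad 0<d_0<\tfrac12,\qquad 0<d_{i+1}<d_i^2\ \ (0\le i<M),\qquad
-d_M<f_j(v)<d_M .
\end{equation}
If there is a common root, then this system has a solution, with all coordinates
in $[-1,1]$. If there is none, then it has no solution even when each $<$ is
weakened to $\le$.

Homogenize with a new variable $u_0$, so that the system reads $Q_j(u)>0$ for
quadratic forms $Q_1,Q_2,\ldots$. Each $Q_j$ is a rational linear combination of
squares $L^2$, where $L$ is a variable or a sum of two variables. For each $L$,
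take new variables $p_L$ and $n_L$, and require
\begin{equation}\label{eq:squares}
p_L<L^2,\qquad n_L<-L^2 .
\end{equation}
In $Q_j$, replace each term $eL^2$ by $e\,p_L$ if $e>0$, and by $|e|\,n_L$ if
$e<0$. The result is an expression $E_j$. Since
$F_-(L)+F_-(-L)=2F_-(L^2)$ and $F_+(L)+F_+(-L)=2F_+(-L^2)$, the conditions
\eqref{eq:squares} say that the expressions
\[
F_-(L)+F_-(-L)+2F_+(-p_L)\quad\text{and}\quad F_+(L)+F_+(-L)+2F_-(-n_L)
\]
are positive. The same equivalence holds for weak inequalities. We add these
expressions, and $E_0=u_0$, to the list.

If \eqref{eq:system} has a solution, scale it so that $u_0=\varepsilon$, and take
$p_L$ and $n_L$ just below $L^2$ and $-L^2$. As $L^2\le4\varepsilon^2<\varepsilon$,
we are in the Yes case. Conversely, suppose that $u_0>0$, all $|u_i|<1/10$, and
all the expressions are nonnegative. Then $Q_j(u)\ge E_j(u)\ge0$, so dividing by
$u_0$ gives a weak solution of \eqref{eq:system}.
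\end{proof}

\section{Computing with beacon positions}\label{sec:network}

Our polygon will be a rectangular room with small pockets in its floor and
ceiling. In this section we describe the conditions that the pockets will impose
on beacons in the room.

\subsection{Sites and readings}

We use $k$ \emph{sites} $z_i=(2^i,4^i)$. The \emph{floor} is the line $y=0$. The
line through $z_i$ and $z_j$ meets the floor at $x=1/(2^{-i}+2^{-j})$. These
values are distinct for distinct pairs, and they increase with $j$. The
\emph{ceiling} is a line $y=H$ above all of the sites and all crossings of the
lines $z_iz_j$.

A \emph{placement} is a choice of one point $b_i$ near each $z_i$. For a point
$b=(x,y)$ near a site $(x_0,y_0)$, we use the local coordinates
\[
X=\frac xy-\frac{x_0}{y_0},\qquad Y=\frac1y-\frac1{y_0}.
\]
A \emph{form} is a linear form in $X$ and $Y$. Each nonzero form vanishes on a
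line through the site, and every such line arises in this way.

A \emph{pivot} is a point $V$ on the floor or the ceiling. The \emph{reading} of
$b$ at $V$ is
\[
\varphi_V(b)=\frac{x-V_x}{|y-V_y|}-\frac{x_0-V_x}{|y_0-V_y|}.
\]
For $V=(v,0)$ this is the form $X-vY$. For $V=(v,H)$, we write the first fraction
as $(x/y-v/y)/(H/y-1)$ and obtain the following.

\begin{obs}\label{obs:reading}
Every reading equals $\lambda/(1+\mu)$ for forms $\lambda$ and $\mu$. The form
$\lambda$ vanishes on the line from the site to the pivot and has a positive
coefficient of $X$. The form $\mu$ is zero for a floor pivot, and is a nonzero
multiple of $Y$ for a ceiling pivot.
\end{obs}

\subsection{Links and pins}

We use two kinds of condition. A \emph{pin} at $z_i$ is a nonzero form $\pi$, and
its condition is $\pi(b_i)>0$. Its \emph{line} is the line $\pi=0$.

A floor \emph{link} from $z_i$ to $z_j$ has $z_iz_j$ as its line. Take a point
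$q$ at depth $\delta$ below the floor and at horizontal distance $\delta^2$ from
this line. Let $A$ and $C$ be the points where $qz_i$ and $qz_j$ cross the floor.
We put $q$ on the side of the line for which $A$ is left of $C$. The condition of
the link is
\[
\varphi_A(b_i)>\varphi_C(b_j).
\]
We call the left side an \emph{output} of $z_i$ and the right side an
\emph{input} of $z_j$. A ceiling link is defined in the same way, with $q$ above
the ceiling. A condition holds \emph{weakly} if it holds with $\ge$ in place
of $>$.

A \emph{relay} is a site with one input $\alpha=\lambda/(1+\mu)$, one output
$\beta=\lambda'/(1+\mu')$, and the pin $\pi=g\lambda-\lambda'$. The number $g>0$
is its \emph{gain}. No three sites are collinear, so $\lambda$ and $\lambda'$ are
independent when $\delta$ is small.

\begin{lemma}\label{lem:relay}
Each relay has a constant $\kappa$ such that, near its site, $\pi$ has the same
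sign as $g\alpha/(1+\kappa\alpha)-\beta$. If both links are floor links, then
$\kappa=0$. If exactly one is a ceiling link, then $\kappa>0$ for an open
interval of gains and $\kappa<0$ for another.
\end{lemma}

\begin{proof}
Write $\mu'-\mu=e\lambda+e'\lambda'$, and put $\kappa=e+e'g$. Multiply
$g\alpha/(1+\kappa\alpha)-\beta$ by $(1+\kappa\alpha)(1+\mu)(1+\mu')$, which is
positive near the site. The product is
\[
g\lambda(1+\mu')-\lambda'(1+\mu)-\kappa\lambda\lambda'
=\pi\,(1+\mu'-e'\lambda'),
\]
and this has the sign of $\pi$ near the site. With two floor links, $e=e'=0$.
With one ceiling link, $\mu'-\mu$ is a nonzero multiple of $Y$. Then $e$ and $e'$
are nonzero and of opposite signs, by Observation~\ref{obs:reading}, so $\kappa$
changes sign at a positive value of $g$.
\end{proof}

\subsection{Components}

We build a network from five kinds of component. All links are floor links unless
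we say otherwise. The descriptions assume that every condition holds weakly.

\begin{description}
\item[Variable.] This is a site with any number of outputs and the pin
$\pi=v_0Y-X$, for some $v_0$. Its \emph{value} is $u=-Y$. The output at the pivot
$(v,0)$ is $(v-v_0)u-\pi$. It is thus at most a positive multiple of $u$ if
$v>v_0$, and at most a positive multiple of $-u$ if $v<v_0$.

\item[Adder.] This is a site with two inputs $\alpha_1,\alpha_2$ and one output,
whose pivot lies between the two input pivots. The output equals
$\theta\alpha_1+(1-\theta)\alpha_2$ for a known $\theta\in(0,1)$.

\item[Bender.] This is a pair of relays joined by a ceiling link, with gains
$g_1,g_2$ chosen so that $\kappa_1$ and $\kappa_2$ have the same prescribed sign.
On input $\alpha$, its output is at most $g_1g_2\alpha/(1+\kappa^*\alpha)$, where
$\kappa^*=\kappa_1+g_1\kappa_2$. This bound is a positive multiple of
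$F_+(|\kappa^*|\alpha)$ or of $F_-(|\kappa^*|\alpha)$, according to the sign.

\item[Root.] This is a site with one input $\alpha$ and two independent pins with
$\pi_1+\pi_2=\alpha$. They force $\alpha\ge0$.

\item[Wire.] This is a path of three links and two relays, leading from one of
the above components to another. With gains $g$ and $\gamma/g$, it delivers at
most $\gamma$ times what it receives. We may choose $g>0$ freely.
\end{description}

Take one variable site for each $u_i$, one adder for each addition, one bender
for each occurrence of $F_\pm$, and one root for each $E_j$. Join them by wires,
following the tree of each expression. Each of these components performs its
operation up to known positive factors on its inputs and output. We choose the
factors $\gamma$ of the wires to cancel these and to supply the rational
multipliers of the expressions. Let $\pi^*$ be one of the two pins at the root of
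$E_0$.

The required order of pivots is obtained by numbering the sites suitably. At a
variable site, the neighbors for occurrences of $-u_i$ get smaller numbers than
those for occurrences of $u_i$, and $v_0$ separates the two groups of pivots. At
an adder, the output neighbor is numbered between the input neighbors. These
requirements concern disjoint sets of relays, so they can all be met.

\subsection{General position}

Through each site we draw $k+1$ more lines, called its \emph{locators}. A locator
carries no condition; it will serve to force a beacon near the site. We want the
lines of all links, pins, and locators to have these properties:
\begin{itemize}
\item none is horizontal or vertical;
\item each contains only its own site or sites; and
\item no two meet on the floor or on the ceiling.
\end{itemize}

We first arrange this in the limit $\delta=0$, where both pivots of a link lie on
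its line. The lines of the links have the properties already. We choose the other
lines in turn, leaving the wires until their factors $\gamma$ are known. A
locator, or a pin of a variable site, bender, or root, can range over an interval
of directions, of which only polynomially many are forbidden.

The two pins of a wire depend on the single parameter $g$, and each turns about
its site as $g$ varies. As $g\to\infty$, their lines tend to the lines of the
first and last links of the wire. Hence they do not meet on the floor for every
$g$, nor on the ceiling. Each forbidden event is therefore a nontrivial equation
of constant degree in $g$, and polynomially many trials find a good value.

Now take $\delta>0$ small. We keep all of the free choices, and we recompute the
factors $\gamma$ exactly. The pins change continuously with $\delta$, so the
three properties persist, as do the signs of the $\kappa$'s and the order of the
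pivots.

\begin{lemma}\label{lem:network}
For a sufficiently small $r>0$, the following hold.
\begin{enumerate}
\item Suppose that a placement within $r$ of the sites satisfies every condition
weakly and has $\pi^*>0$. Then the values of the variable sites satisfy $u_0>0$,
all $|u_i|<1/10$, and all $E_j(u)\ge0$.
\item In the Yes case, for any $0<r'\le r$ and any sufficiently small
$\varepsilon$, some placement within $r'$ of the sites satisfies every condition
strictly and has $\pi^*>\varepsilon/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
All operations are increasing near zero. By induction up each tree, the input of
the root of $E_j$ is at most $E_j(u)$. This input is nonnegative, and it is
positive for $j=0$. That proves the first part.

For the second, take $u$ from the Yes case and a very small $\zeta>0$. We place
the points from the leaves up. Each variable site gets the value $u_i$. Each pin
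of a variable site or relay gets the value $\zeta$. Each input is made $\zeta$
less than the output linked to it. At each root we make $\pi_1=\pi_2$. This
prescribes two numbers at each site, and they are local coordinates there, so
they determine the point. As $\zeta\to0$, the input of the root of $E_j$ tends to
$E_j(u)>0$, and $\pi^*$ tends to $\varepsilon/2$. So all conditions are strict
for small $\zeta$.

Each step above is a rational map of constant degree that fixes zero and has
coefficients of polynomial length. Near zero, its Lipschitz constant is at most
exponential in a polynomial, and the same is true of a composition of
polynomially many steps. Hence $r$ can be chosen with polynomially many bits, and
so can an $\varepsilon$ that keeps the points within $r'$ of their sites.
\end{proof}

\section{Pockets}\label{sec:pockets}

\subsection{Construction}

Each link, pin, and locator gets one pocket, determined by two pivots and an
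\emph{anchor} $q$. For a link, these are the points $A$, $C$, and $q$ already
defined. For a pin or locator, $q$ is the point of its line at depth $\delta$
below the floor. Let this line cross the floor at $o$, and let $w>0$ be small.
The pivots of a locator are the two floor points at distance $w$ from $o$. The
pivots of a pin are $o$ and the floor point at distance $w$ from $o$ on the side
where the pin is positive.

When we discuss one pocket, we reflect the plane so that it hangs below the line
$y=0$ and its own sites lie up and to the right. We then name its pivots
$A=(a,0)$ and $C=(c,0)$, with $a<c$, and put $m=(a+c)/2$. A pivot is \emph{tight}
for a site $z$ of the pocket if it lies on $qz$, and \emph{slack} otherwise.

A point $b$ \emph{serves} a point $p$ below the floor if the segment $pb$ meets
the open segment $AC$. It \emph{weakly serves} $p$ if $pb$ meets the closed
segment. Thus a point $b$ above the floor serves the points that are right of the
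line $bA$ and left of the line $bC$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.38,font=\scriptsize]
\draw[thick] (-4,6.5)--(-4,1)--(-6,1)--(-6,2)--(-7,2)--(-7,0)--(-3,0)--(-3,2)
 --(-1,2)--(-1,0)--(1,0)--(1,5)--(3,5);
\fill (-3,0) circle (.15) node[below]{$h$};
\fill (-1,2) circle (.15) node[above]{$R$};
\fill (1,5) circle (.15) node[above]{$K$};
\node at (-1.7,6.2) {chamber};
\node at (-2,-2) {(a)};
\begin{scope}[shift={(5.5,3.5)}]
\draw[thick] (0,0)--(3,0)--(3,-1)--(0,-1);
\draw[thick] (4,-3)--(4,0)--(5,0)--(5,-1)--(6,-1)--(6,0)--(7,0);
\fill (3,0) circle (.15) node[above]{$A$};
\fill (5,0) circle (.15) node[above]{$C$};
\node at (3.5,2.8) {room};
\node at (1.8,-2.2) {chamber};
\node at (3.5,-5.5) {(b)};
\end{scope}
\begin{scope}[shift={(15,3.5)}]
\draw[thick] (0,2)--(4,2)--(4,0)--(3,0)--(3,1)--(0,1);
\draw[thick] (7,2)--(5,2)--(5,0)--(6,0)--(6,-3);
\fill (3,0) circle (.15) node[below]{$A$};
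\fill (5,0) circle (.15) node[below]{$C$};
\node at (3.5,2.8) {room};
\node at (1.8,-2.2) {chamber};
\node at (3.5,-5.5) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) The base of a pocket, in base coordinates. (b) The top of a routing
pocket. (c) The top of a coverage pocket.}
\label{fig:pocket}
\end{figure}

Near $q$ we use \emph{base coordinates} $(s,t)$, with horizontal unit $\sigma$
and vertical unit $\rho\sigma$, where $\rho$ and $\sigma$ are small. The
\emph{base} of the pocket (Figure~\ref{fig:pocket}a) is the union of five
rectangles:
\[
\begin{array}{llll}
\text{arm} & [-7,-6]\times[0,2], & \text{tunnel} & [-7,-3]\times[0,1],\\
\text{shaft} & [-4,-3]\times[0,2], & \text{trough} & [-1,1]\times[0,2],\\
\text{basin} & [-4,1]\times[2,5].
\end{array}
\]
The arm and tunnel together are the \emph{cellar}. Let $G=[-7,1]\times[0,5]$, and
let $h=(-3,0)$, $R=(-1,2)$, and $K=(1,5)$. The origin is chosen so that the
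anchor has the following base coordinates.
\[
\begin{array}{l|cc}
 & \text{routing} & \text{coverage}\\ \hline
\text{link or locator} & (0,0) & (0,0)\\
\text{pin with $A$ tight} & h & R\\
\text{pin with $C$ tight} & (1,0) & K
\end{array}
\]

On top of the base is a rectangular \emph{chamber}, whose lower left corner has
base coordinates $(-4,5)$. The rest depends on the problem. We give it in
ordinary coordinates, with $\eta$ small and with $W$ large enough for the room to
extend past all sites and pockets.

\begin{description}
\item[Routing.] The chamber has upper right corner $(m,-\eta)$. We add a
\emph{slot} $[a,m]\times[-\eta,0]$ and a \emph{notch}
$[c,c+\eta]\times[-\eta,0]$. The \emph{room} is $[-W,W]\times[0,H]$.
\item[Coverage.] The chamber has upper right corner $(c+\eta,0)$. We add a
\emph{slot} $[m,c]\times[0,2\eta]$, and a \emph{loft} of height $\eta$ on top of
the chamber, running from its left wall to $x=a$. The \emph{room} is
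$[-W,W]\times[2\eta,H-2\eta]$.
\end{description}

The pocket consists of the base, the chamber, the slot, and the notch or loft.
The polygon $P$ is the union of the room and all pockets. The \emph{cone} of a
pocket is the set of points of $P$ that weakly serve some point of $G$. Let $D_i$
and $D_i'$ be the closed disks about $z_i$ of radii $r$ and $r'\le r$. We choose
the small quantities so that the $D_i$ are disjoint and interior to the room, and
so that the following hold.

\begin{description}
\item[P1.] The pockets are pairwise disjoint. The cone of a pocket meets no other
pocket, and meets $D_i$ only if $z_i$ is one of its own sites.
\item[P2.] The cones of two locators of $z_i$ meet only inside $D_i$.
\item[P3.] Let $z_i$ be a site of a pocket, and let $b\in D_i$, or $b\in D_i'$ in
the case of a locator. Then $b$ is above and right of the whole pocket. All
segments from $G$ to $b$, and from $G$ to the slot, have slope greater than $20$
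in base coordinates. If $A$ is slack, then $G$ is strictly right of $bA$. If $C$
is slack, then $G$ is strictly left of $bC$. For a link, the line through $b$ and
its tight pivot meets $t=0$ at a point with $|s|<1/2$.
\end{description}

To see that this is possible, note that a cone shrinks towards its line as
$\delta$, then $w$, and then $\sigma$ become small. So P1 follows from general
position. For a link or pin, P3 holds at $b=z_i$ once $\rho$ and $\sigma$ are
small, and it then holds on $D_i$ for small $r$. With $r$ fixed, we take $w$ and
$\sigma$ for the locators small enough to give P2 and to give P3 at $b=z_i$. We
then choose $r'$, and lastly $\eta$. By P1, the polygon $P$ is simple and
orthogonal.

The conditions of Section~\ref{sec:network} now have a geometric meaning.

\begin{lemma}\label{lem:meaning}
A pin with $A$ tight holds at $b$ exactly when $q$ is right of $bA$. A pin with
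$C$ tight holds exactly when $q$ is left of $bC$. The same is true in the weak
sense.

For a link, let $b$ and $b'$ lie in the disks of the sites for which $A$ and $C$,
respectively, are tight. If the link holds strictly, then $b$ serves all points
of $G$ strictly right of $bA$, and $b'$ serves all other points of $G$. If it
does not hold weakly, then some point $(s,0)$ with $|s|<1/2$ is weakly served by
neither.
\end{lemma}

\begin{proof}
The claim for pins restates the choice of pivots. For a link, before any
reflection, the lines $bA$ and $b'C$ reach the height of $q$ at
\[
x=q_x-\delta\varphi_A(b)\quad\text{and}\quad x=q_x-\delta\varphi_C(b').
\]
So the link holds exactly when, at this height, the line through the left pivot
is left of the line through the right pivot. Reflections preserve this statement.
When it is true, $bA$ is left of $b'C$ at every height from $t=0$ up to the
floor, and P3 takes care of the slack pivots. When the order at $t=0$ is strictly
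reversed, we take a point between the two lines.
\end{proof}

Each pocket will use up one beacon of its own. The next lemma shows that this
beacon is forced into the cellar, where it is of no use to the trough.

\begin{lemma}\label{lem:cellar}
An attraction path with one end at the corner $(-7,2)$ lies in the cellar. No
attraction path joins the cellar to a point of the trough with $t<2$.
\end{lemma}

\begin{proof}
We use Observation~\ref{obs:mono}. To leave the arm from $(-7,2)$, a path must
descend to $t\le1$, and then it cannot rise out of the tunnel. A path from the
cellar to the trough must visit $t\le1$ and afterwards cross $s=-2$ at $t\ge2$.
It cannot then descend below $t=2$.
\end{proof}

In the next two lemmas, the \emph{own beacons} of a pocket are the points $b_i$
of a placement at its one or two sites.

\subsection{Routing pockets}

\begin{lemma}\label{lem:routing}
A routing pocket has the following properties.
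\begin{enumerate}
\item If a point $p$ of the base possibly attracts a point $b$ outside the
pocket, then $b$ weakly serves $p$.
\item Suppose that the own beacons lie in their disks $D_i'$ and strictly satisfy
the pocket's condition, if it has one. Then $h$ surely attracts an own beacon and
is surely attracted by one. Every point of the pocket surely attracts $h$ or an
own beacon, and is surely attracted by $h$ or an own beacon.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, the path passes through the slot, so it moves down and left.
Let $b^\circ$ be its first point in the room. From there it runs straight towards
$p$ until it reaches a point $(x,0)$. If $x<a$, it cannot return to the slot. If
$x>c$, it would have to cross the mouth of the notch along $y=0$. But there it is
free to head for $p$, so it drops into the notch and cannot rise again. Hence
$b^\circ$ weakly serves $p$. By P1, $b^\circ$ is in no other pocket, and so
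$b^\circ=b$.

For the second part, note that $h$ and every point of the trough are served by
own beacons. For a locator this is P3, and for a link it is
Lemma~\ref{lem:meaning}. For a pin, it follows from the same lemma because, with
respect to lines of slope greater than $20$, the leftmost of these points is $h$
and the rightmost is $(1,0)$. We now trace the paths.

\begin{description}
\item[From an own beacon to $h$ or the trough.] Start from an own beacon that
serves the target. The robot reaches $y=0$ strictly between $A$ and $C$. It
enters the slot, either directly or after sliding left to $x=m$. It slides down
the left wall of the slot if it meets that wall, and enters the chamber. If the
target is in the trough, the robot may meet the floor of the chamber and slide
left to $K$. In either event it then goes straight to the target. If the target
is $h$, then by the slope bound the robot lands on $t=2$ with $-3<s<-2$. It
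slides to $(-3,2)$ and descends to $h$.

\item[From an own beacon to the notch.] The robot reaches $y=0$ in the mouth of
the notch or, as $\eta$ is small, on the floor edge next to it on the right. It
slides left to the notch if necessary, and goes to the target.

\item[From $h$ to the rest of the pocket.] The tunnel and all points with
$-4\le s\le-3$ are visible from $h$. For a hidden target in the arm, the robot
meets the top of the tunnel at $s\le-9/2$, slides to $(-6,1)$, and sees the
target. All remaining targets have $s>-3$ and $t\ge2$. The robot slides up to
$(-3,2)$. If necessary, it then slides up the wall $s=1$ to $K$, and along the
top of the chamber to the slot. It then sees the target.

\item[Out of the pocket.] A robot in the cellar reaches $h$, after sliding down
the right wall of the arm if necessary. A robot with $s\ge-4$, including one at
$h$ or in the notch, reaches any own beacon. It moves up and right. Each vertical
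wall that it meets ends above in a reflex vertex, and the top of the chamber
leads it to the slot.
\end{description}

A tie in the pocket needs either a robot heading down and left at $A$, $C$, or
$R$, or one heading up and right at $(-6,1)$, or one heading up and left or down
and right. The paths above avoid the first two situations. The last occurs only
between $h$ and the cellar, where the only reflex vertex met is $(-6,1)$, whose
quadrant opens up and right. So there are no ties.
\end{proof}

\subsection{Coverage pockets}

Let $Z=\{(s,t):-1\le s\le1,\ 0\le t\le s+3\}$. This set contains the trough, and
its upper side lies on the line $hR$. Suppose that a robot at $p\in Z$ is pulled
up and right by a beacon $b$ outside the pocket. Either it goes straight into the
chamber, or it meets the wall $s=1$ and slides up to $K$. Its \emph{exit point}
is $p$ in the first case and $K$ in the second.

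\begin{lemma}\label{lem:coverage}
A coverage pocket has the following properties.
\begin{enumerate}
\item If a point $b$ outside the pocket possibly attracts $p\in Z$, then $b$
weakly serves the exit point of $p$.
\item Suppose that the own beacons lie in their disks $D_i'$ and strictly satisfy
the pocket's condition, if it has one. Then every point of the pocket is surely
attracted by $h$ or by an own beacon.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first part, the path passes through the slot, so it moves up and right.
Let the segment from the exit point to $b$ cross $y=0$ at $(x,0)$. If $x<a$, the
robot rises into the loft and cannot descend again. If $x>c$, it passes to the
right of the slot and cannot return. So $a\le x\le c$.

Moreover, if $b$ is an own beacon and $a<x<c$, then $b$ surely attracts $p$. The
robot enters the slot, either directly or after sliding right to $x=m$. It slides
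up the right wall of the slot if it meets that wall, and arrives in the room. To
cover $Z$, it is therefore enough to find for each $p\in Z$ an own beacon that
serves the corresponding exit point.

\begin{description}
\item[Locator.] All of $G$ is served.
\item[Pin with $A$ tight.] The point $R$ is served, and it is the leftmost point
of $Z\cup\{K\}$ with respect to lines of slope greater than $20$.
\item[Pin with $C$ tight.] The point $K$ is served, and every exit point is on or
left of the line $bK$.
\item[Link.] Take $b$ and $b'$ as in Lemma~\ref{lem:meaning}. By P3, $K$ is right
of $bA$. So if $p$ is strictly right of $bA$, then $b$ serves both $p$ and $K$.
Otherwise $b'$ serves $p$. In this case $pb'$ reaches $t=5$ with
$s<1/2+5/20<1$, so $p$ is its own exit point.
\end{description}

The top side of the slot is in the room, where the own beacons see it. We claim
that $h$ surely attracts all remaining points outside $Z$. Points with $s\le-3$
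see $h$ or lie in the arm, and behave as in Lemma~\ref{lem:routing}. Any other
robot moves down and left. It may slide down the left wall of the slot, and it
may slide along the floor of the chamber to $K$. It thus starts at, or comes to,
a point with $s\le1$ and $t>s+3$. From there it stays strictly above the line
$hR$, and lands on $t=2$ strictly left of $R$. It slides to $(-3,2)$ and descends
to $h$. The only vertices where it could meet a tie are $R$ and the upper left
corner of the slot, and it visits neither.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{lemma}\label{lem:member}
Under each of the three conventions for ties, the routing and coverage problems
are in \ER. This holds for arbitrary polygons, with or without holes.
\end{lemma}

\begin{proof}
By F3, it is enough to verify a given set $B$ on a real RAM. Let $p$ and $q$ be
unknown points, and let $S$ consist of $p$, $q$, the beacons, and the vertices of
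$P$. Consider the orientation determinants of all triples in $S$. Consider also
the inner products $(v-v')\cdot e$, for $v,v'\in S$ and edge vectors $e$. These
are polynomially many polynomials, of degree at most two, in the four coordinates
of $p$ and $q$.

Their signs determine whether $p$ and $q$ lie in $P$. They also determine which
points of $S$ attract which. Indeed, every straight move of the robot begins at
its starting point or at a vertex, and the signs tell which edge or vertex stops
this move. The inner products with that edge tell which way the robot slides, and
whether it gets stuck before the endpoint. The signs likewise give the moves
available at a vertex. The distance to the beacon decreases, so no vertex is
visited twice, and attraction can be decided by a search through the vertices.

We list all realizable sign vectors by F4. For each one that has $p,q\in P$, we
check that a beacon attracts $p$, or that there is a route from $p$ to $q$, as
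the problem requires.
\end{proof}

\section{Lower bound}\label{sec:lower}

Start from an instance of Lemma~\ref{lem:algebra}, and build the routing or the
coverage version of $P$. Let $J$ be the number of pockets. Take $\varepsilon$
from Lemma~\ref{lem:network} for our $r'$.

One last adjustment is needed, since the placement $b_i=z_i$ satisfies every
condition weakly. We shift the line and pocket of the pin $\pi^*$ horizontally,
towards its positive side. The shift is small enough that P1--P3 persist, and
that the points of the disk $D_i'$ with $\pi^*\ge\varepsilon/3$ remain strictly
on the positive side. If the shifted pin holds even weakly, then $\pi^*>0$.

By Section~\ref{sec:small}, $P$ is computed in polynomial time. We may scale it
to have integer vertices.

\begin{lemma}\label{lem:yes}
In the Yes case, $P$ has a sure solution with $k+J$ beacons.
\end{lemma}

\begin{proof}
Use the placement from the second part of Lemma~\ref{lem:network}, together with
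the point $h$ of every pocket. Each $b_i$ sees the whole room. For coverage,
Lemma~\ref{lem:coverage} handles the pockets. For routing,
Lemma~\ref{lem:routing} shows that we can route from any beacon to any other. It
also shows that every point of $P$ attracts a beacon and is attracted by one.
\end{proof}

\begin{lemma}\label{lem:no}
Let $B$ be a possible solution with at most $k+J$ beacons. Then $B$ consists of
one beacon in each cellar and one beacon $b_i$ in each $D_i$. The $b_i$ satisfy
every condition weakly, and $\pi^*>0$.
\end{lemma}

\begin{proof}
The corner $(-7,2)$ of each pocket must be covered, or must be reachable from the
room. So every cellar contains a beacon, by Lemma~\ref{lem:cellar}. Set aside one
from each cellar. At most $k$ beacons remain, and we call them \emph{free}.

Let $p$ be a point of a trough with $t<2$. For coverage, some beacon possibly
attracts $p$. For routing, $p$ possibly attracts some beacon, since there is a
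route to $p$ from the cellar and it cannot be direct. We call such a beacon
\emph{responsible} for $p$. By Lemma~\ref{lem:cellar}, it is not in this pocket's
cellar. By Lemmas~\ref{lem:routing} and~\ref{lem:coverage}, it is in this pocket
or in its cone. By P1, it is free.

By P1 and P2, a beacon outside $D_i$ is responsible for trough points in at most
one locator of $z_i$. There are $k+1$ such locators, so $D_i$ contains a free
beacon $b_i$. This accounts for all of $B$. In particular, the only beacons in a
pocket's cone are its own beacons. We now check each condition.

\begin{description}
\item[Link.] Each point $(s,0)$ with $|s|<1/2$ is weakly served by an own beacon.
For coverage, this uses the fact that such a point is its own exit point, by P3.
So the link holds weakly, by Lemma~\ref{lem:meaning}.

\item[Pin with $C$ tight.] The own beacon is responsible for $(1,0)$. For
routing, it weakly serves this point. For coverage, it weakly serves the exit
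point $K$. In both cases it weakly serves the anchor, so the pin holds weakly.

\item[Pin with $A$ tight, coverage.] The points $(-1,t)$ with $0\le t<2$ are
their own exit points, so they are weakly served. Hence so is their limit $R$,
which is the anchor.

\item[Pin with $A$ tight, routing.] Let $b$ be the own beacon, and let $b^-$ be
the beacon in the cellar. A route from $b$ to $(-7,2)$ must visit $b^-$. The
first hop that arrives at $b^-$ starts at a beacon outside the pocket. By
Lemma~\ref{lem:routing}, this beacon weakly serves $b^-$, and so it is $b$. Thus
$b^-$ is weakly right of $bA$. The anchor $h$ is at least as low and as far right
as $b^-$, so it too is weakly right of $bA$.
\end{description}

Finally, the shifted pin holds weakly, which gives $\pi^*>0$.
\end{proof}

We can now state our main result.

\begin{thm}\label{thm:main}
Deciding whether a simple orthogonal polygon has a routing set of at most a given
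size is \ER-complete. So is deciding whether it has a covering set of at most a
given size. Both statements hold whether ties fail, are broken to a fixed side,
or are left to the robot's choice.
\end{thm}

\begin{proof}
Membership is Lemma~\ref{lem:member}. In the Yes case of
Lemma~\ref{lem:algebra}, $P$ has a sure solution of size $k+J$, by
Lemma~\ref{lem:yes}. In the No case, it has no possible solution of size at most
$k+J$, by Lemma~\ref{lem:no} and the first part of Lemma~\ref{lem:network}. Under
any convention, every sure solution is a solution, and every solution is a
possible solution.
\end{proof}

The same construction shows that optimal beacons may need extreme precision.

\begin{cor}\label{cor:bits}
For each of the two problems and every $M$, there is a simple orthogonal polygon
with integer vertices and description length $M^{O(1)}$ in which every smallest
solution has a coordinate that is irrational or needs $\Omega(2^M)$ bits.
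\end{cor}

\begin{proof}
In place of \eqref{eq:system}, start from the system
\[
\tfrac14<d_0<\tfrac12,\qquad \tfrac12d_i^2<d_{i+1}<d_i^2\quad(0\le i<M).
\]
It has a solution, and each weak solution has $0<d_M\le2^{-2^M}$. By
Lemmas~\ref{lem:yes} and~\ref{lem:no}, the smallest solutions of the resulting
polygon have $k+J$ beacons. By Lemma~\ref{lem:network} and the proof of
Lemma~\ref{lem:algebra}, each of them yields a weak solution of the system. In
it, $d_M$ is the ratio of the values of two variable sites. Each value has the
form $1/y_0-1/y$, where $y$ is the height of a beacon. If both heights are
rationals of at most $L$ bits, then $d_M\ge2^{-O(L)-M^{O(1)}}$. Hence
$L=\Omega(2^M)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have determined the complexity of exact optimization for both basic beacon
problems. Our reduction spends one beacon on every pocket, so it gives no
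constant-factor hardness of approximation. How well can the two problems be
approximated in orthogonal polygons?

Our polygons have exponentially large coordinates, as do the spirals in
\cite{Shermer}. They also have many collinear edges, which we need for exact
addition. We do not know whether Theorem~\ref{thm:main} holds for polygons on a
grid of polynomial size, or for polygons with no two edges on a common line.

\end{document}
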